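# Grünbaum's inequality in RCD spaces: infinite dimension, cone rigidity and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Grünbaum inequality of Brunel, Ohta and Serres for RCD(0,N)-spaces containing a straight line. We prove it for every Lipschitz affine function on an RCD(K,∞)-space, with no line and no upper bound on the dimension of the space. To treat lines, we prove a splitting theorem for RCD(0,∞)-spaces under a volume condition that is necessary and sufficient. In finite dimension, we add a remainder term with the optimal exponent and show that the extremals are exactly the truncated metric measure cones. For convex bodies in $\mathbb R^n$, we raise the stability exponent from $1/(2n)$ to the optimal value $1/2$. Examples show that no positive bound holds for rays, or for lines in Finsler manifolds.

## 1. Introduction

### 1.1. Background

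Grünbaum's inequality [Gr] says that a halfspace containing the centroid of a convex body in $\mathbb R^n$ carries at least the fraction $(n/(n+1))^n$ of its volume. Cones are extremal. Groemer [Gro] showed that a body with deficit $\varepsilon$ is within $O(\varepsilon^{1/(2n^2)})$ of a cone in relative volume, and Tanganelli Castrillón [Ta] improved the exponent to $1/(2n)$. The equality cases for $s$-concave measures on $\mathbb R^n$ are described in [FLLMT], and a spherical version of the inequality is proved in [MRTY].

The closest work to ours is that of Brunel, Ohta and Serres [BOS]. They proved the inequality on RCD(0,N)-spaces with $1<N<\infty$ that contain a line, using the Busemann function to define halfspaces. For $N=\infty$ and $N<-1$ they treated smooth weighted manifolds. Their rigidity and stability results describe one-dimensional marginals and needles. In [BOS, Section 7] they raised the following problems:

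- (A) Extend the cases $N=\infty$ and $N<-1$ to nonsmooth spaces, where no splitting theorem was available.
- (B), (C) Treat CD(0,N)-spaces and Finsler manifolds.
- (D) Show that the support of an extremal measure is a cone.
- (E) Bound the volume of the symmetric difference from a cone.

We solve (A) for $N=\infty$, and (D) and (E) in finite dimension. We answer (B) and (C) in the negative. For $N<-1$ we prove the inequality for affine functions, but we do not prove a splitting theorem.

### 1.2. Notations and definitions

A metric measure space $(X,d,\mathfrak m)$ is complete and separable, and $\mathfrak m$ is finite and positive on nonempty bounded open sets. Geodesics are minimal and have constant speed. A function is *convex* or *affine* if it is so along every geodesic. We use the usual conditions CD(K,N) and RCD(K,N); see [St1, AGS1, AGMR, Gi]. An RCD(K,∞)-space need not be locally compact.

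We write $\mathcal P^k(X)$ for the Borel probability measures with finite $k$-th moment. A *barycenter* of $\mu\in\mathcal P^1(X)$ is a point $x_0$ such that
$$\int \{d^2(x,z)-d^2(x_0,z)\}\,\mu(dz)\ge0\qquad\text{for all }x\in X.$$
The Busemann function of a ray or line $\gamma$ is $\mathbf b_\gamma=\lim_{t\to\infty}\{t-d(\cdot,\gamma(t))\}$.

Let $\beta\in(-\infty,-1)\cup(1,\infty]$, and put
$$G_\beta=\Big(\frac{\beta}{\beta+1}\Big)^\beta,\qquad G_\infty=e^{-1}.$$
Let $Z_\lambda(A,B)$ be the set of $\lambda$-intermediate points of geodesics from $A$ to $B$. We say that $\mu$ satisfies BM($\beta$) if
$$\mu(Z_\lambda(A,B))\ge\big((1-\lambda)\mu(A)^{1/\beta}+\lambda\mu(B)^{1/\beta}\big)^\beta$$
for all $\lambda\in(0,1)$ and all Borel sets $A,B$ of positive measure. For $\beta=\infty$ the right-hand side is $\mu(A)^{1-\lambda}\mu(B)^\lambda$.

Let $\Omega=\operatorname{supp}\mu$, and let $u$ be affine. For $p\in\Omega$ and $t>u(p)$, the *cone* $C(p,t)$ is the union of the geodesics in $\Omega$ from $p$ to $\Omega\cap\{u=t\}$. We put
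$$\mathcal A(\mu,u)=\inf_{p,t}\mu\big(\Omega\setminus C(p,t)\big).$$

### 1.3. Main results

**Theorem 1.1 (Main theorem).** *Let $(X,d,\mathfrak m)$ be an RCD(K,∞)-space for some $K\in\mathbb R$, and let $u\colon X\to\mathbb R$ be Lipschitz and affine. Let $\mu\in\mathcal P^1(X)$ satisfy BM($\beta$) for some $\beta\in(-\infty,-1)\cup(1,\infty]$, and let $x_0$ be any barycenter of $\mu$.*

*(i) We have $\mu(u\le u(x_0))\ge G_\beta$ and $\mu(u\ge u(x_0))\ge G_\beta$.*

*(ii) Suppose that $1<\beta<\infty$, that $(\Omega,d,\mu)$ is a CD(0,$\beta$)-space, and that $u$ is not constant on $\Omega$. Then*
$$\mu(u\le u(x_0))\ \ge\ G_\beta+c_\beta\,\mathcal A(\mu,u)^{\max\{3,\beta\}},\tag{1.1}$$
*where $c_\beta>0$ depends only on $\beta$. For every integer $\beta=n\ge2$ the exponent is optimal, already for convex bodies in $\mathbb R^n$.*

Taking $u=\mathbf b_\gamma$ in (i) recovers all three parts of [BOS, Theorem 1.1]; see Section 2.3. Part (ii) sharpens the first of them, as well as [BOS, Corollary 1.3]. The curvature of $X$ is used only to prove $u(x_0)=\int u\,d\mu$. With this integral in place of $u(x_0)$, both parts hold without any curvature assumption on $X$.

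The next result provides affine functions in infinite dimension.

**Theorem 1.2 (Splitting; $N=\infty$).** *Let $\gamma$ be a line in an RCD(0,∞)-space $(X,d,\mathfrak m)$, and let $h\in\mathbb R$. The following are equivalent.*

*(a) For every $r>0$ and both signs,*
$$\limsup_{t\to\pm\infty}\frac1{|t|}\log\big[e^{-ht}\,\mathfrak m(B(\gamma(t),r))\big]\ge0.\tag{1.2}$$

*(b) $(X,d,\mathfrak m)$ is isomorphic to a product $(\mathbb R,|\cdot|,e^{ht}dt)\times(Y,d_Y,\mathfrak n)$, with $\mathbf b_\gamma$ as the first coordinate.*

In an RCD(0,N)-space with $N<\infty$, the Bishop–Gromov inequality gives (1.2) with $h=0$. Thus Theorem 1.2 extends the splitting of Cheeger–Gromoll [CG] and Gigli [Gi], and our proof does not rely on their theorems. By [FLZ], condition (1.2) also holds in the setting of [BOS, Theorem 1.5(i)].

Splittings of RCD(K,∞)-spaces were obtained earlier from equality in the spectral gap [GKKO] and in an isoperimetric inequality [H2], using second-order calculus. We use instead the equality case of the log-Harnack inequality. On smooth manifolds, a different rigidity of the heat kernel is used to detect splitting in [KZ].

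**Corollary 1.3.** *Let $\gamma$ be a line satisfying (1.2) in an RCD(0,∞)-space. Let $\mu=\rho\mathfrak m\in\mathcal P^1(X)$ with $\log\rho$ concave, and let $x_0$ be a barycenter of $\mu$. Then $\{\mathbf b_\gamma\le\mathbf b_\gamma(x_0)\}$ and $\{\mathbf b_\gamma\ge\mathbf b_\gamma(x_0)\}$ both have $\mu$-measure at least $e^{-1}$.*

We call an RCD(0,$\beta$)-space $(\mathcal C,d,\mathfrak m)$ a *$\beta$-cone with vertex $p$* if $\mathfrak m(B(p,r))/r^\beta$ is constant in $r>0$. By [DG, Theorem 1.1], such a space is a half-line or a line with density proportional to $|x|^{\beta-1}$, or a metric measure cone over an RCD($\beta-2,\beta-1$)-space.

**Theorem 1.4 (Rigidity).** *In Theorem 1.1(ii), suppose that $(\Omega,d,\mu)$ is an RCD(0,$\beta$)-space. Then $\mu(u\le u(x_0))=G_\beta$ if and only if $(\Omega,d,\mu)$ is isomorphic to a subset $\{v\le1\}$ of a $\beta$-cone, where $v\ge0$ is a continuous affine function vanishing at the vertex, and $u$ corresponds to an increasing affine function of $v$.*

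The cone need not be Euclidean, contrary to what is suggested in [BOS, Remark 4.4]. Let $Y$ be a flat two-dimensional cone with vertex $o$ and angle less than $2\pi$. For any $\beta\ge3$, a density proportional to $t^{\beta-3}$ on $\{d(o,y)\le t\le1\}\subset\mathbb R\times Y$ gives equality.

In $\mathbb R^n$, estimate (1.1) already improves on [Gro, Ta]. A stronger bound holds if the cone is not required to be inscribed.

**Theorem 1.5 (Optimal stability in $\mathbb R^n$).** *Let $K\subset\mathbb R^n$, $n\ge2$, be a convex body. Let $H$ be a halfspace whose boundary contains the centroid of $K$, and put $\varepsilon=|K\cap H|/|K|-G_n$. There is a convex cone $D$ with base parallel to $\partial H$ such that*
$$|K\triangle D|\le C_n\sqrt\varepsilon\,|K|.$$
*For each $n$ the exponent $1/2$ is optimal, even if the base may have any direction.*

Section 2 collects the tools, and Section 3 contains the one-dimensional estimates. Theorems 1.1(i) and 1.4 are proved in Section 4, Theorem 1.2 in Section 5, and Theorems 1.1(ii) and 1.5 in Section 6. Section 7 gives the counterexamples.

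## 2. Preliminaries

### 2.1. Heat flow

Let $(X,d,\mathfrak m)$ be an RCD(K,∞)-space. We write $\operatorname{Ent}$ for the entropy relative to $\mathfrak m$, and $\operatorname{H}(\cdot|\cdot)$ for the relative entropy of two probability measures. The following facts are from [AGS1, AGMR, St1].

The space is a length space, and $\operatorname{Ent}\nu\ge-C(1+W_2^2(\nu,\delta_o))$ for any fixed $o\in X$. Each $\nu_0\in\mathcal P^2(X)$ starts a heat flow $(\nu_t)$. It is continuous in $W_2$, has finite nonincreasing entropy for $t>0$, and satisfies
$$\frac12\frac d{dt}W_2^2(\nu_t,\sigma)+\frac K2W_2^2(\nu_t,\sigma)\le\operatorname{Ent}\sigma-\operatorname{Ent}\nu_t\tag{2.1}$$
for every $\sigma\in\mathcal P^2(X)$ and almost every $t$. Let $p_t(x)$ be the flow starting from $\delta_x$, and put $P_tf(x)=\int f\,dp_t(x)$. Then $p_t(x)\ll\mathfrak m$, and the measure $\mathfrak m(dx)\,p_t(x)(dy)$ is symmetric.

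When $K=0$, we have moreover
$$W_2(p_t(x),p_t(y))\le d(x,y),\qquad 4t\operatorname{H}(p_t(y)|p_t(x))\le d^2(x,y).\tag{2.2}$$
The second inequality is the dual form of Wang's log-Harnack inequality [AGS2, Lemma 4.6]. It shows that all the measures $p_t(x)$ are mutually equivalent. Since $\int p_t(x)\,\mathfrak m(dx)=\mathfrak m$, they are equivalent to $\mathfrak m$.

We also use the standard Gaussian bound, valid for $K=0$ and Lipschitz $f$:
$$\log P_te^f\le P_tf+t\operatorname{Lip}(f)^2.\tag{2.3}$$
To recall its proof, let $f$ have bounded support, let $\zeta$ be a bounded probability density, and put $\phi(\tau)=\int e^{P_{t-\tau}f}P_\tau\zeta\,d\mathfrak m$. By (2.2), $P_\tau$ does not increase Lipschitz constants, so
$$\phi'(\tau)=\int e^{P_{t-\tau}f}|\nabla P_{t-\tau}f|^2P_\tau\zeta\,d\mathfrak m\le\operatorname{Lip}(f)^2\phi(\tau).$$
This gives (2.3) almost everywhere, hence everywhere by continuity. Truncation and Fatou's lemma give the general case.

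Applying (2.3) to multiples of $f$ and using the variational formula for entropy, we get
$$\Big(\int f\,d\nu-P_tf(x)\Big)^2\le4t\operatorname{H}(\nu|p_t(x))\qquad\text{if }\operatorname{Lip}(f)\le1.\tag{2.4}$$

### 2.2. Jensen's inequality

The next lemma combines two known ideas. Sturm [St2] constructed the gradient flow of a convex function on a locally compact space as a limit of weighted heat flows. Han, Liu and Zhu [HLZ] derived Jensen's inequality from the evolution variational inequality. We avoid passing to the limit flow, so no compactness is needed.

**Lemma 2.1.** *Let $V$ be a Lipschitz convex function on an RCD(K,∞)-space, and let $x_0$ be a barycenter of $\mu\in\mathcal P^1(X)$. Then $V(x_0)\le\int V\,d\mu$. In particular, equality holds if $V$ is affine.*

*Proof.* By considering $\max\{V,-k\}$, we may assume that $V$ is bounded below. Put $L=\operatorname{Lip}(V)$.

The entropy relative to $e^{-nV}\mathfrak m$ is $\operatorname{Ent}\nu+n\int V\,d\nu$, and the weight does not affect infinitesimal Hilbertianity. Hence $(X,d,e^{-nV}\mathfrak m)$ is an RCD(K,∞)-space. Let $\nu_t^n$ be its heat flow from $\delta_{x_0}$, evaluated at time $t/n$. If $\sigma$ is the uniform distribution on a ball, then (2.1) and the lower bound on the entropy give
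$$\frac12\frac d{dt}W_2^2(\nu^n_t,\sigma)\le\int V\,d\sigma-\int V\,d\nu_t^n+\frac{C_\sigma}n\big(1+W_2^2(\nu_t^n,\sigma)\big).\tag{2.5}$$

The difference of the two integrals is at most $LW_2(\nu_t^n,\sigma)$. Apply Gronwall's lemma, let $n\to\infty$, and then shrink the ball to $x_0$. This yields
$$\limsup_{n\to\infty}\ \sup_{t\le s}W_2(\nu_t^n,\delta_{x_0})\le Ls\qquad(s>0).$$
Now integrate (2.5) over $[0,s]$, let $n\to\infty$, and shrink the ball to an arbitrary point $z$. For $g_n(z)=\int\{d^2(x,z)-d^2(x_0,z)\}\,\nu_s^n(dx)$ we obtain
$$\limsup_{n\to\infty}g_n(z)\le2s\big(V(z)-V(x_0)+L^2s\big).$$

We have $g_n\le C(1+d(x_0,\cdot))$ uniformly in $n$, and $\int g_n\,d\mu\ge0$ because $x_0$ is a barycenter. Fatou's lemma gives $0\le\int V\,d\mu-V(x_0)+L^2s$. Let $s\downarrow0$. ∎

### 2.3. Measures satisfying BM($\beta$)

For $1<\beta<\infty$, a CD(0,$\beta$) probability space satisfies BM($\beta$) by [St1, Part II, Proposition 2.1]. It is compact by [BOS, Lemma 2.1] and the Bishop–Gromov inequality.

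In each case of [BOS, Theorem 1.1], $X$ is an RCD(0,N)-space and $\mu=\rho\mathfrak m$. The density $\rho$ is $q$-concave with $q=1/(\beta-N)>-1/N$, where $q=0$ if $\beta=\infty$. Apply the Borell–Brascamp–Lieb inequality [Ba, Theorem 3.1], which is available by [De], to $\rho1_A$, $\rho1_B$ and $\rho1_{Z_\lambda(A,B)}$. Since $q/(1+Nq)=1/\beta$, we get BM($\beta$). When $N<\beta<\infty$, the space $(\Omega,d,\mu)$ is RCD(0,$\beta$) by [BOS, Lemma 2.2]. For the uniform distribution on a convex set, one can take $\beta=N$.

Finally, let $X$ be CD(0,∞) and let $\log\rho$ be concave. Let $A,B$ be compact sets on which $\log\rho$ is bounded. The functional $\operatorname{H}(\nu|\mu)=\operatorname{Ent}\nu-\int\log\rho\,d\nu$ is convex along a Wasserstein geodesic $(\nu_\lambda)$ from $\mu(\cdot|A)$ to $\mu(\cdot|B)$. Also $\operatorname{H}(\nu_\lambda|\mu)\ge-\log\mu(Z_\lambda(A,B))$. By inner regularity, $\mu$ satisfies BM(∞).

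## 3. One-dimensional analysis

Let $\mu$ satisfy BM($\beta$), and let $u$ be continuous, affine and integrable. Since
$$u\big(Z_\lambda(u^{-1}A,u^{-1}B)\big)\subset(1-\lambda)A+\lambda B,$$
the measure $u_\#\mu$ satisfies BM($\beta$) on $\mathbb R$. Write $R(t)=\mu(u\le t)$ and $s=\int u\,d\mu$.

**Lemma 3.1.** *We have $R(s)\ge G_\beta$.*

*Proof.* We use a standard argument. Let $1<\beta<\infty$. Applying BM($\beta$) to half-lines shows that $R^{1/\beta}$ is concave on $\{R>0\}$. Since $\mu(R(u)\le\tau)\le\tau$ for all $\tau\in[0,1]$, Jensen's inequality gives
$$R(s)^{1/\beta}\ge\int R(u)^{1/\beta}\,d\mu\ge\int_0^1\tau^{1/\beta}d\tau=\frac\beta{\beta+1}.$$
For $\beta<-1$, the function $R^{1/\beta}$ is convex and both inequalities are reversed. Raising to the negative power $\beta$ gives the claim. For $\beta=\infty$, use the concavity of $\log R$ and $\int_0^1\log\tau\,d\tau=-1$. ∎

Now let $1<\beta<\infty$, and suppose that $u_\#\mu$ is not a point mass. By Borell's theorem [Bo], it has a density $w=\beta h^{\beta-1}$ on a bounded interval $[a,b]$, where $h$ is concave. After an increasing affine change of $u$, we may assume that
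$$R(s)=s^\beta,\qquad h(s)=s.\tag{3.1}$$
Put $m=\beta/(\beta+1)$, $\eta=s-m$ and $\varepsilon=R(s)-G_\beta$. Since $\varepsilon=s^\beta-m^\beta$, we have $0\le\eta\le C\varepsilon$. Here and below, $c$ and $C$ are positive constants depending only on $\beta$.

The first step of the following proof is the comparison used in [BOS, Lemmas 3.1 and 6.1]. The new point is that the first two bounds in (3.2) are linear in $\eta$.

**Lemma 3.2.** *We have $a\ge0$, $b\ge1$, and $h(t)\le t$ on $[s,b]$. If $\eta=0$, then $R(t)=t^\beta$ on $[0,1]$. If $s\le(1+m)/2$, then*
$$a^\beta\le C\eta,\qquad t-h(t)\le\frac{C\eta}{(1-t)^2}\quad(s\le t<1),\qquad 1-R(1)\le C\sqrt\eta.\tag{3.2}$$

*Proof.* By (3.1), the concave function $R^{1/\beta}$ on $[a,\infty)$ has the tangent line $t\mapsto t$ at $s$. Hence $a\ge0$, $b\ge1$, and $R\le U$ on $[0,\infty)$, where $U(t)=\min\{t,1\}^\beta$. Comparing the means gives
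$$\int_0^\infty(U-R)\,dt=s-m=\eta.\tag{3.3}$$
This proves the assertion for $\eta=0$.

The function $g(t)=t-h(t)$ is convex and vanishes at $s$. Its right derivative $\sigma$ at $s$ is nonnegative, since otherwise $R>U$ just to the right of $s$. Thus $g$ is nonnegative and nondecreasing on $[s,b]$, and $g(t)\ge\sigma(t-s)$.

As $s>1/2$, we have $t^{\beta-1}-h(t)^{\beta-1}\ge cg(t)$ on $[s,1]$. Therefore
$$\eta\ge\int_s^1(U-R)\,dt=\beta\int_s^1(1-t)\big(t^{\beta-1}-h^{\beta-1}\big)dt\ge c\int_s^1(1-t)g(t)\,dt.$$
The monotonicity of $g$ gives the second bound in (3.2). The inequality $g(t)\ge\sigma(t-s)$ gives $\sigma\le C\eta$.

On $[a,s]$, concavity gives $h(t)\le s+(1-\sigma)(t-s)\le t+\sigma$. Hence
$$s^\beta=R(s)\le(s+\sigma)^\beta-(a+\sigma)^\beta,$$
and so $a^\beta\le C\sigma\le C\eta$.

Finally, $w(t)\le\beta t^{\beta-1}\le C$ on $[1,2]$. Thus $1-R(t)\ge1-R(1)-C(t-1)$ there, and (3.3) yields $\eta\ge c(1-R(1))^2$. ∎

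## 4. Grünbaum's inequality for affine functions

### 4.1. Proof of Theorem 1.1(i)

By Lemma 2.1, $u(x_0)=\int u\,d\mu$. Apply Lemma 3.1 to $u$ and to $-u$. ∎

### 4.2. Rigidity

We now prove Theorem 1.4. On a $\beta$-cone, an affine function $v$ vanishing at the vertex is homogeneous of degree one. The measure of $\{v\le t\}$ is therefore proportional to $t^\beta$, which gives equality.

Conversely, assume equality. By Lemma 3.2, we may suppose that $u(\Omega)=[0,1]$ and $\mu(u\le t)=t^\beta$. From now on we work in the compact RCD(0,$\beta$)-space $\Omega$. Choose $p\in\Omega$ with $u(p)=0$, and put $f=d^2(p,\cdot)/2$. We follow the strategy of [DG], on the convex set $\{u<1\}$ instead of a ball.

*Step 1: contraction towards $p$.* Almost every $x$ is joined to $p$ by a unique geodesic [GRS]. Denote by $T_\lambda x$ its point at distance $\lambda d(p,x)$ from $p$. The measure contraction property gives $(T_\lambda)_\#\mu\le\lambda^{-\beta}\mu$, and we have $u\circ T_\lambda=\lambda u$. Comparing total masses, we find
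$$(T_\lambda)_\#\mu=\lambda^{-\beta}\mu|_{\{u\le\lambda\}}.\tag{4.1}$$

Let $\nu$ be a probability measure with bounded density, and put $\nu_\lambda=(T_\lambda)_\#\nu$. This is a Wasserstein geodesic issuing from $\delta_p$. The first-order differentiation formula [Gi, GH] gives, for Lipschitz $\phi$ and $\lambda\in(0,1]$,
$$\frac d{d\lambda}\int\phi\,d\nu_\lambda=\frac1\lambda\int\langle\nabla\phi,\nabla f\rangle\,d\nu_\lambda.\tag{4.2}$$
Take $\nu=\mu$, $\lambda=1$, and $\phi$ compactly supported in $\{u<1\}$. Then (4.1) shows that $\Delta f=\beta$ on $\{u<1\}$.

*Step 2: the Hessian of $f$.* Since $|\nabla f|^2=2f$, on $\{u<1\}$ we have
$$\Gamma_2(f)=\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle=\beta.$$
Let $n\le\beta$ be the essential dimension. Han's improved Bochner inequality [H1] reads
$$\Gamma_2(f)\ge|\operatorname{Hess}f|^2+\frac{(\Delta f-\operatorname{tr}\operatorname{Hess}f)^2}{\beta-n}.$$
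If $n=\beta$, the last term is absent and $\operatorname{tr}\operatorname{Hess}f=\Delta f$. As usual, we apply the inequality locally, after multiplying $f$ by a cut-off test function [MN]. Substituting $\Gamma_2(f)=\Delta f=\beta$ and completing squares gives
$$|\operatorname{Hess}f-\mathrm{Id}|^2+\frac{(n-\operatorname{tr}\operatorname{Hess}f)^2}{\beta-n}\le0,$$
again without the last term if $n=\beta$. Thus $\operatorname{Hess}f=\mathrm{Id}$ almost everywhere on $\{u<1\}$.

*Step 3: $T_\lambda$ is a homothety.* Let $\nu$ and $\sigma$ have bounded densities and compact supports in $\{u<1\}$. Put $E(\lambda)=W_2^2(\nu_\lambda,\sigma)/2$, and let $\varphi$ be a Kantorovich potential from $\nu_\lambda$ to $\sigma$ for the cost $d^2/2$.

Because $u$ is affine, the geodesic from $\nu_\lambda$ to $\sigma$ stays in a compact subset of $\{u<1\}$. By the second-order differentiation formula [GT], the integral of $f$ is $C^2$ along this geodesic. Its second derivative is the integral of $\operatorname{Hess}f$ evaluated on the velocity field, which equals $2E(\lambda)$ by Step 2. Hence
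$$\int f\,d\sigma=\int f\,d\nu_\lambda-\int\langle\nabla f,\nabla\varphi\rangle\,d\nu_\lambda+E(\lambda).$$

Kantorovich duality gives $E(\lambda')-E(\lambda)\ge\int\varphi\,d(\nu_{\lambda'}-\nu_\lambda)$ for all $\lambda'$. By (4.2), wherever the Lipschitz function $E$ is differentiable,
$$\lambda E'(\lambda)=\int\langle\nabla\varphi,\nabla f\rangle\,d\nu_\lambda=\lambda^2\int f\,d\nu-\int f\,d\sigma+E(\lambda).$$
It follows that $\lambda^{-1}\big(\lambda^2\int f\,d\nu+\int f\,d\sigma-E(\lambda)\big)$ is constant in $\lambda$.

Write $[x,y]=f(x)+f(y)-d^2(x,y)/2$. Let $\sigma$ tend to point masses at a countable dense set of points, and use that $\nu$ is arbitrary. For each $\lambda$ we obtain $[T_\lambda x,y]=\lambda[x,y]$ for almost every $x$ and every $y$. Applying this twice gives
$$d(T_\lambda x,T_\lambda y)=\lambda\,d(x,y)$$
on a set of full measure. By (4.1), $T_\lambda$ extends to a homothety from $\Omega$ onto $\{u\le\lambda\}$.

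*Step 4: the cone.* The map $T_{1/2}$ identifies $(\Omega,2^kd,2^{k\beta}\mu,2^ku)$ with a subset of the same object with $k+1$ in place of $k$. Let $(\mathcal C,d,\mathfrak m,v)$ be the resulting increasing union.

Since $u$ is Lipschitz, each ball in $\mathcal C$ is contained in one member of the union. Thus $\mathcal C$ is proper, $v$ is affine, and $\mathcal C$ is an RCD(0,$\beta$)-space by stability under pointed measured Gromov–Hausdorff convergence. By (4.1), $\mathfrak m(B(p,r))/r^\beta$ is constant. Finally, $\Omega=\{v\le1\}$ by construction. ∎

## 5. Splitting and Grünbaum's inequality for $N=\infty$

Corollary 1.3 follows from Theorem 1.2, Section 2.3 and Theorem 1.1(i), since the first coordinate of a product is affine. In Theorem 1.2, (b) implies (a) because $\mathfrak m(B(\gamma(t),r))=e^{ht}\mathfrak m(B(\gamma(0),r))$. We now assume (a). Put $\mathbf b=\mathbf b_\gamma$, and let $\mathbf b^-$ be the Busemann function of the reversed line.

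### 5.1. The Busemann function under the heat flow

We claim that
$$\mathbf b^-=-\mathbf b,\qquad P_t\mathbf b=\mathbf b+ht.\tag{5.1}$$
By (1.2), there are $T_k\to\infty$ and $r_k\to0$ such that the uniform distribution $\sigma_k$ on $B(\gamma(T_k),r_k)$ satisfies $\operatorname{Ent}\sigma_k\le-hT_k+o(T_k)$. For every $\nu\in\mathcal P^2(X)$, dominated convergence gives
$$W_2^2(\nu,\sigma_k)=T_k^2-2T_k\int\mathbf b\,d\nu+o(T_k).$$
Integrating (2.1), we have
$$W_2^2(p_t(x),\sigma_k)-W_2^2(\delta_x,\sigma_k)\le2t\big(\operatorname{Ent}\sigma_k-\operatorname{Ent}p_t(x)\big).$$
Divide by $2T_k$ and let $k\to\infty$. This gives $P_t\mathbf b\ge\mathbf b+ht$. In the same way, $P_t\mathbf b^-\ge\mathbf b^--ht$.

The function $\mathbf b+\mathbf b^-$ is nonpositive and vanishes at $\gamma(0)$. The two inequalities show that its integral against $p_t(\gamma(0))$ is nonnegative. As this measure has full support, $\mathbf b+\mathbf b^-=0$, and (5.1) follows.

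### 5.2. The Pythagorean identity

For $s\ne0$, put
$$E_s(x,z)=d^2(x,z)-2s\big(\mathbf b(z)-\mathbf b(x)\big)+s^2\ \ge\ \big(d(x,z)-|s|\big)^2.$$
Call $y$ an *$s$-shift* of $x$ if $E_s(x,y)=0$. This means that $d(x,y)=|s|$ and $\mathbf b(y)=\mathbf b(x)+s$.

Fix $x$ and $t>0$. Put $\lambda=s/(2t)$, and consider the tilted probability measure
$$q=Z^{-1}e^{\lambda\mathbf b}\,p_t(x).$$
By (2.3), $\log Z\le\lambda P_t\mathbf b(x)+\lambda^2t$. Together with (2.2) and (5.1), this gives for every $z$
$$4t\operatorname{H}(p_t(z)|q)=4t\big\{\operatorname{H}(p_t(z)|p_t(x))-\lambda P_t\mathbf b(z)+\log Z\big\}\le E_s(x,z).\tag{5.2}$$

Suppose that $y$ is an $s$-shift of $x$. Taking $z=y$ in (5.2) shows that $q=p_t(y)$. For arbitrary $z$, apply (2.4) with $f=d(y,\cdot)$ and $\nu=p_t(z)$. By (5.2),
$$\big(P_tf(z)-P_tf(y)\big)^2\le E_s(x,z).$$
Letting $t\downarrow0$, we obtain $d^2(y,z)\le E_s(x,z)$.

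Since $x$ is a $(-s)$-shift of $y$, we also have $d^2(x,z)\le E_{-s}(y,z)$. This is exactly the reverse inequality. Therefore
$$d^2(y,z)=d^2(x,z)-2s\big(\mathbf b(z)-\mathbf b(x)\big)+s^2\qquad\text{for all }z\in X.\tag{5.3}$$
In particular, shifts are unique, and the map sending a point to its $s$-shift preserves distances.

### 5.3. Existence of shifts

Fix $x$, $s$ and $t$, and define $q$ as above. Follow almost minimizing curves from $x$ to distant points of $\gamma$ for a length $|s|$, choosing the end of $\gamma$ according to the sign of $s$. As $\mathbf b^-=-\mathbf b$, this produces points $y_k$ with $E_s(x,y_k)\to0$.

By (5.2) and Pinsker's inequality, $p_t(y_k)\to q$ in total variation. The second moments are bounded by (2.2). Hence (2.2) and (5.1) give
$$W_2(p_t(x),q)\le|s|,\qquad\int\mathbf b\,dq-\int\mathbf b\,dp_t(x)=s.$$
An optimal coupling $\pi$ of $p_t(x)$ and $q$ therefore satisfies $\int E_s\,d\pi\le0$. So $\pi$ is concentrated on pairs consisting of a point and its $s$-shift.

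Since $p_t(x)$ has full support, the points having an $s$-shift are dense. The shift map preserves distances and $X$ is complete, so every point $x$ has an $s$-shift $\Phi_sx$. The coupling also shows that
$$(\Phi_s)_\#p_t(x)=q=p_t(\Phi_sx).\tag{5.4}$$

### 5.4. The product structure

Put $\Phi_0=\mathrm{id}$ and $Y=\mathbf b^{-1}(0)$. Applying (5.3) twice gives
$$d^2(\Phi_sy,\Phi_{s'}y')=(s-s')^2+d^2(y,y')\qquad(y,y'\in Y).$$
Also $x=\Phi_{\mathbf b(x)}\Phi_{-\mathbf b(x)}x$ for every $x$. Thus $(s,y)\mapsto\Phi_sy$ is an isometry from $\mathbb R\times Y$ onto $X$, and the maps $\Phi_s$ are the translations.

Let $\mathfrak m'=(\Phi_s)_\#\mathfrak m$. By (5.4), the measure $\mathfrak m'(dx)\,p_t(x)(dy)$ is symmetric. Comparing its marginals shows that $\mathfrak m'=g\mathfrak m$ for some density $g$. The measure $\mathfrak m(dx)\,p_t(x)(dy)$ is also symmetric, and it is equivalent to $\mathfrak m\otimes\mathfrak m$. Hence $g(x)=g(y)$ for almost all pairs, so $g$ is constant.

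This constant is measurable and multiplicative in $s$, so it equals $e^{-h's}$ for some $h'\in\mathbb R$. The measure $e^{-h'\mathbf b}\mathfrak m$ is then translation invariant, and $\mathfrak m=e^{h't}dt\otimes\mathfrak n$ for some measure $\mathfrak n$ on $Y$. The two conditions in (1.2) force $h'=h$. This proves Theorem 1.2. ∎

## 6. Stability estimates

### 6.1. Proof of Theorem 1.1(ii)

We use the notation of Section 3. Choose $p\in\Omega$ with $u(p)=a$. We first show that
$$\mu(C(p,t))\ge\frac{(t-a)w(t)}\beta\qquad(a<t<b).\tag{6.1}$$
Apply BM($\beta$) in the compact space $\Omega$ to balls shrinking to $p$. This gives $\mu(Z_\lambda(\{p\},A))\ge\lambda^\beta\mu(A)$ for compact $A\subset\Omega$, with geodesics taken in $\Omega$.

For $\theta\in(0,1)$, put $A_\theta=\Omega\cap\{a+\theta(t-a)\le u\le t\}$. The sets $Z_{\theta^k}(\{p\},A_\theta)$, $k\ge0$, lie in slabs that overlap only in level sets of $u$, which are null. So the union of the geodesics from $p$ to $A_\theta$ has measure at least $\mu(A_\theta)/(1-\theta^\beta)$. As $\theta\uparrow1$, these compact unions decrease to $C(p,t)$, and (6.1) follows.

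Since $\mathcal A\le1$, we may assume that $\varepsilon$, and hence $\eta$, is small. If $\eta>0$, take $t=1-\eta^{1/3}$. By (3.2), $h(t)\ge1-C\eta^{1/3}$ and $a\le C\eta^{1/\beta}$. Thus
$$\mathcal A(\mu,u)\le1-(t-a)h(t)^{\beta-1}\le C\big(\eta^{1/3}+\eta^{1/\beta}\big).$$
If $\eta=0$, let $t\uparrow1$ to get $\mathcal A=0$. Together with $\eta\le C\varepsilon$ and Lemma 2.1, this proves (1.1).

For optimality, take uniform distributions on convex bodies in $\mathbb R\times\mathbb R^{n-1}$, with $u(t,y)=t$. Here $\mu(C(p,t))=(t-u(p))w(t)/n$. Let $\delta>0$ be small.

- The body $\{\delta\le t\le1,\ |y|\le t\}$ has $\varepsilon=O(\delta^n)$. On the other hand, $\mathcal A=1-(1-\delta)/(1-\delta^n)\ge c\delta$.
- The body $\{0\le t\le1,\ |y|\le\min\{t,1-\delta\}\}$ has the same volume as a cone $\{|y|\le t\le\tau\}$ with $\tau=1-O(\delta^2)$. The two marginals differ only on $[1-\delta,1]$, and by $O(\delta^2)$ in $L^1$. So the means differ by $O(\delta^3)$, and $\varepsilon=O(\delta^3)$. On the other hand, $\mathcal A=1-(1-\delta)^{n-1}/\tau^n\ge c\delta$.

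Hence the exponent in (1.1) cannot be smaller than $n$ or smaller than $3$. ∎

### 6.2. Proof of Theorem 1.5

We use the following theorem of Figalli, Maggi and Pratelli [FMP]. Let $A,B\subset\mathbb R^k$ be convex bodies with comparable volumes, and suppose that
$$|A+B|^{1/k}\le(1+\delta)\big(|A|^{1/k}+|B|^{1/k}\big).$$
Then some homothetic copy $B'$ of $B$ with $|B'|=|A|$ satisfies $|A\triangle B'|\le C\sqrt\delta\,|A|$. The constant depends only on $k$ and on the bound for the volume ratio.

We may assume that $\varepsilon$ is small. After an affine transformation, $|K|=1$, $H=\{t\le s\}$, and (3.1) holds with $\beta=n$. Write $K_t=\{y:(t,y)\in K\}$, so that $|K_t|=nh(t)^{n-1}$.

*Step 1: choice of the cone.* Put $t_1=s$ and $t_2=(1+s)/2$. By Lemma 3.2, $0\le t-h(t)\le C\eta$ on $[t_1,t_2]$. Since
$$\tfrac12(K_{t_1}+K_{t_2})\subset K_{(t_1+t_2)/2},$$
the quoted theorem applies to $K_{t_1}$ and $K_{t_2}$ with $\delta=C\eta$. The sets $L_i=K_{t_i}/t_i$ have volumes in $[n-C\eta,n]$. So they have translates whose intersection has volume at least $n-C\sqrt\eta$.

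The volume-preserving maps $(t,y)\mapsto(t,y+\alpha+t\alpha')$ translate $L_1$ and $L_2$ independently. We may therefore assume that $M=L_1\cap L_2$ contains $0$ in its interior and satisfies $|M|\ge n-C\sqrt\eta$. Put
$$D=\{(t,ty):0\le t\le1,\ y\in M\}.$$
Then $|D|=|M|/n\le1$, so $|K\triangle D|\le2|K\setminus D|$.

*Step 2: the middle slices.* For $t\in[t_1,t_2]$, convexity gives $tM\subset K_t$. Also $|K_t|\le nt^{n-1}$. Hence
$$|K_t\setminus tM|\le C\sqrt\eta.\tag{6.2}$$

*Step 3: the other slices.* Let $t\in[0,1]\setminus[t_1,t_2]$. Let $t_i$ be the endpoint of $[t_1,t_2]$ nearer to $t$, and $t_j$ the other one. Then $t_i=\theta t+(1-\theta)t_j$ with $\theta\ge t_2-t_1\ge c$. With $\|\cdot\|_M$ the gauge of $M$, define
$$\Psi(y)=\theta y+(1-\theta)t_j\frac y{\|y\|_M}.$$
If $y\in K_t\setminus tM$, then $\Psi(y)\in K_{t_i}$ by convexity, and $\|\Psi(y)\|_M>t_i$.

On each ray from the origin, $\Psi$ has the form $r\mapsto\theta r+r_0$ with $r_0\ge0$. Polar coordinates therefore give
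$$\theta^{n-1}|K_t\setminus tM|\le|K_{t_i}\setminus t_iM|.$$
So (6.2) holds for all $t\in[0,1]$. Since $a\ge0$ and $1-R(1)\le C\sqrt\eta$, we conclude that $|K\setminus D|\le C\sqrt\eta\le C\sqrt\varepsilon$.

*Step 4: optimality.* Let $B$ be the unit ball of $\mathbb R^{n-1}$. Let $K^\delta$ be the convex hull of $(0,0)$, $\{1\}\times B$ and $(1+\delta,0)$. Its marginal differs from that of the cone $\{|y|\le t\le\tau\}$ of the same volume only on $[1,1+\delta]$, and by $O(\delta)$ in $L^1$. Hence $\varepsilon=O(\delta^2)$.

Suppose that cones $D^\delta$ satisfy $|K^\delta\triangle D^\delta|=o(\delta)$ along a sequence $\delta\to0$. Then $D^\delta\to K^0$ in the Hausdorff distance. Their bases converge to $\{1\}\times B$. Indeed, for $n\ge3$ this is the only facet of $K^0$, and for $n=2$ we may choose the corresponding side as the base.

Consequently, over $B/2$ the upper boundary of $D^\delta$ is the graph of an affine function. The upper boundary of $K^\delta$ is the graph of $1+\delta(1-|y|)$, whose distance in $L^1(B/2)$ from the affine functions is $c\delta$. This is a contradiction. ∎

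## 7. Counterexamples and further problems

It is natural to ask whether the line in [BOS, Theorem 1.1] can be replaced by a ray, or RCD by CD. In both cases no positive constant survives.

**Lemma 7.1.** *Let $M$ be a complete Riemannian or reversible Finsler surface, possibly with boundary, with a smooth positive measure $\mathfrak m$. Let $\xi$ be a geodesic through an interior point $\xi(0)$. Suppose that a measure-preserving isometric reflection maps $\xi(\tau)$ to $\xi(-\tau)$. Let $\mathbf b$ be continuous, and let $\mathbf b\circ\xi$ have a strict local maximum at $0$. Then there are compact convex sets $\Omega_\delta$ of positive measure such that, for any barycenters $x_\delta$ of their uniform distributions,*
$$\frac{\mathfrak m\big(\Omega_\delta\cap\{\mathbf b\ge\mathbf b(x_\delta)\}\big)}{\mathfrak m(\Omega_\delta)}\to0\qquad(\delta\to0).$$

*Proof.* Fix $\ell>0$ so small that $\xi([-\ell,\ell])$ lies in a strongly convex neighborhood and $\mathbf b\circ\xi<\mathbf b(\xi(0))$ on $[-\ell,\ell]\setminus\{0\}$. Let $\Omega_\delta$ be the geodesic triangle with this base, whose third vertex lies on the axis of the reflection at distance $\delta$ from $\xi(0)$. It is convex and symmetric.

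Geodesics depend smoothly on their endpoints, so the width of $\Omega_\delta$ divided by $\delta$ converges uniformly to a nonzero continuous function. The uniform distributions therefore converge to a symmetric atomless measure on the base.

For $0<\tau\le\ell$ we have $d^2(y,\xi(\tau))+d^2(y,\xi(-\tau))\ge2\tau^2$, with equality only for $y=\xi(0)$. Thus $\xi(0)$ is the only barycenter of the limit measure, and $x_\delta\to\xi(0)$. The limit measure gives no mass to $\{\mathbf b\ge\mathbf b(\xi(0))\}$, and the claim follows from weak convergence. ∎

**Example 7.2 (Rays).** Equip $[1,\infty)\times\mathbb S^1$ with $g=dr^2+r^{-2}d\theta^2$ and $\mathfrak m=r^4\mathrm{vol}_g$. This is a variant of the Grushin-type spaces of [PW]. The tensor $\mathrm{Ric}_{10}$ has eigenvalues $0$ and $2/r^2$. Along geodesics we have $\ddot r=-r^{-3}\dot\theta^2$, so the boundary is convex and the space is RCD(0,10).

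The Busemann function of a radial ray starting at $r=1$ is $r-1$. It has a strict maximum along any geodesic tangent to an interior circle $\{r=\text{const}\}$. By Lemma 7.1, the side $\{\mathbf b\ge\mathbf b(x_0)\}$ can have arbitrarily small mass.

The other side can have mass zero. In $\mathbb R^2/\{\pm1\}$, the ray $t\mapsto(t,0)$ has $\mathbf b=|x_1|$. The unit square centered at $(0,10)$ is convex, and its center is its barycenter.

**Example 7.3 (Lines in Finsler manifolds).** Let $N>2$, and equip the Euclidean strip $\mathbb R\times[-1,1]$ with $\mathfrak m=\cos^{N-2}(y)\,dt\,dy$. Then $\mathrm{Ric}_N(v)=(N-2)v_y^2$.

Let $\chi$ be a smooth cut-off function on the projectivized tangent bundle, invariant under $y\mapsto-y$. We take it equal to $1$ near the direction $[\partial_y]$ at the origin, and supported in a small neighborhood of that direction. Put
$$F(v)^2=v_t^2+(1-\kappa\chi t)v_y^2.$$
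The unperturbed $\mathrm{Ric}_N$ is uniformly positive on unit vectors in the support of $\chi$. Hence, for small $\kappa>0$, $F$ is a reversible Finsler metric with $\mathrm{Ric}_N\ge0$. The strip remains convex, so it is a non-branching CD(0,N)-space by [Oh].

We have $F\ge|v_t|$, and $F$ is Euclidean on nearly horizontal vectors. Thus $t\mapsto(t,0)$ is a line with $\mathbf b=t$. The geodesic tangent to $\partial_y$ at the origin satisfies $\ddot t=-\kappa\dot y^2/2<0$ near the origin, so Lemma 7.1 applies. This answers (B) and (C) in the negative for every $N>2$.

**Example 7.4 (The volume condition).** The hyperbolic plane with weight $e^{-d^2(o,\cdot)}$ is an RCD(0,∞)-space; compare [BOS, Remark 5.2]. Let $\gamma$ be a line with $\gamma(0)=o$, and let $\xi$ be the unit speed geodesic orthogonal to it at $o$. Then $\mathbf b_\gamma(\xi(\tau))=-\log\cosh\tau$. By Lemma 7.1, condition (1.2) cannot be dropped from Corollary 1.3.

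We leave three problems open.

1. Our proof of Theorem 1.2 needs $K=0$ in (2.2), which CD(0,N) does not provide when $N<0$. Is there a nonsmooth splitting theorem in that range?
2. Theorems 1.1(ii) and 1.4 assume $1<\beta<\infty$. What are their analogues for $\beta=\infty$ and $\beta<-1$?
3. We have not optimized $c_\beta$ or $C_n$. How do the best constants depend on the dimension?

## References

[AGMR] L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, Riemannian Ricci curvature lower bounds in metric measure spaces with σ-finite measure. *Trans. Amer. Math. Soc.* 367 (2015).

[AGS1] L. Ambrosio, N. Gigli, G. Savaré, Metric measure spaces with Riemannian Ricci curvature bounded from below. *Duke Math. J.* 163 (2014).

[AGS2] L. Ambrosio, N. Gigli, G. Savaré, Bakry–Émery curvature-dimension condition and Riemannian Ricci curvature bounds. *Ann. Probab.* 43 (2015).

[Ba] K. Bacher, On Borell–Brascamp–Lieb inequalities on metric measure spaces. *Potential Anal.* 33 (2010).

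[Bo] C. Borell, Convex set functions in $d$-space. *Period. Math. Hungar.* 6 (1975).

[BOS] V.-E. Brunel, S. Ohta, J. Serres, A generalization of Grünbaum's inequality in RCD(0,N)-spaces. arXiv:2408.15030.

[CG] J. Cheeger, D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature. *J. Differential Geom.* 6 (1971).

[De] Q. Deng, Hölder continuity of tangent cones in RCD(K,N) spaces and applications to non-branching. arXiv:2009.07956.

[DG] G. De Philippis, N. Gigli, From volume cone to metric cone in the nonsmooth setting. *Geom. Funct. Anal.* 26 (2016).

[FLLMT] M. Fradelizi, D. Langharst, J. Liu, F. Marín Sola, S. Tang, Grünbaum's inequality for Gaussian and convex probability measures. arXiv:2507.06759.

[FLZ] F. Fang, X.-D. Li, Z. Zhang, Two generalizations of Cheeger–Gromoll splitting theorem via Bakry–Émery Ricci curvature. *Ann. Inst. Fourier* 59 (2009).

[FMP] A. Figalli, F. Maggi, A. Pratelli, A refined Brunn–Minkowski inequality for convex sets. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009).

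[GH] N. Gigli, B.-X. Han, The continuity equation on metric measure spaces. *Calc. Var. PDE* 53 (2015).

[Gi] N. Gigli, The splitting theorem in non-smooth context. arXiv:1302.5555.

[GKKO] N. Gigli, C. Ketterer, K. Kuwada, S. Ohta, Rigidity for the spectral gap on RCD(K,∞)-spaces. *Amer. J. Math.* 142 (2020).

[Gr] B. Grünbaum, Partitions of mass-distributions and of convex bodies by hyperplanes. *Pacific J. Math.* 10 (1960).

[Gro] H. Groemer, Stability theorems for two measures of symmetry. *Discrete Comput. Geom.* 24 (2000).

[GRS] N. Gigli, T. Rajala, K.-T. Sturm, Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below. *J. Geom. Anal.* 26 (2016).

[GT] N. Gigli, L. Tamanini, Second order differentiation formula on RCD\*(K,N) spaces. *J. Eur. Math. Soc.* 23 (2021).

[H1] B.-X. Han, Ricci tensor on RCD\*(K,N) spaces. *J. Geom. Anal.* 28 (2018).

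[H2] B.-X. Han, Sharp and rigid isoperimetric inequalities in metric measure spaces with non-negative Ricci curvature. arXiv:2212.11570.

[HLZ] B.-X. Han, D.-Y. Liu, Z.-N. Zhu, Barycenter curvature-dimension condition for extended metric measure spaces. arXiv:2502.06793.

[KZ] B. Kong, X. Zhu, Positive scalar curvature and volume growth. arXiv:2608.14438.

[MN] A. Mondino, A. Naber, Structure theory of metric measure spaces with lower Ricci curvature bounds. *J. Eur. Math. Soc.* 21 (2019).

[MRTY] S. Myroshnychenko, D. Ryabogin, K. Tatarko, V. Yaskin, The spherical Grünbaum inequality. arXiv:2607.16924.

[Oh] S. Ohta, Finsler interpolation inequalities. *Calc. Var. PDE* 36 (2009).

[PW] J. Pan, G. Wei, Examples of Ricci limit spaces with non-integer Hausdorff dimension. *Geom. Funct. Anal.* 32 (2022).

[St1] K.-T. Sturm, On the geometry of metric measure spaces I, II. *Acta Math.* 196 (2006).

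[St2] K.-T. Sturm, Gradient flows for semiconvex functions on metric measure spaces – existence, uniqueness, and Lipschitz continuity. *Proc. Amer. Math. Soc.* 146 (2018).

[Ta] L. Tanganelli Castrillón, An improved stability result for Grünbaum's inequality. arXiv:2410.12072.
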